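\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{observation}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\BRD}{BRD}
\DeclareMathOperator{\Forb}{Forb}
\DeclareMathOperator{\Av}{Av}
\newcommand{\Fraisse}{Fra\"{\i}ss\'{e}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sse}{\subseteq}
\newcommand{\eps}{\varepsilon}

\title{Big Ramsey degrees and the halting problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that big Ramsey degrees of finitely presented homogeneous structures cannot be computed. In one fixed finite language of arity three, we pass effectively from an index of a computably enumerable set $W$ to a finitely constrained free amalgamation class in whose \Fraisse\ limit a vertex has big Ramsey degree exactly $1+|W|$. Hence indivisibility is undecidable for these structures. Finiteness of a big Ramsey degree is undecidable even with an oracle for the halting problem, and the finite degrees have no computable bound. The same holds for Ramsey classes. Arity three is optimal, since in binary languages all these degrees are finite by a theorem of Zucker.
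\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the problem of determining which finite substructures of a homogeneous structure have finite big Ramsey degree, and what those degrees are. We show that no algorithm solves it. This is so even for colorings of single vertices, in structures defined by forbidding finitely many irreducible substructures.

Ramsey's theorem says that a finite coloring of the $m$-element subsets of $\mathbb N$ is constant on the $m$-element subsets of some infinite set. If that set has to carry a copy of a given structure, several colors may be unavoidable. The following notion counts them.

\begin{defn}[\cite{KPT}]
Let $\mathbf A$ be a finite substructure of an infinite structure $\mathbf S$. The \emph{big Ramsey degree} $\BRD(\mathbf A,\mathbf S)$ is the least $n$ such that every finite coloring of the copies of $\mathbf A$ in $\mathbf S$ takes at most $n$ values inside some copy of $\mathbf S$. It is $\infty$ if there is no such $n$. When all one-vertex substructures of $\mathbf S$ are isomorphic, we denote them by $\one$, and $\mathbf S$ is \emph{indivisible} if $\BRD(\one,\mathbf S)=1$.
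\end{defn}

A relational structure is \emph{irreducible} if any two of its vertices occur together in a tuple of some relation. For a set $\cF$ of finite irreducible structures, $\Forb(\cF)$ is the class of finite structures into which no member of $\cF$ embeds. This class has free amalgamation, and it is \emph{finitely constrained} if the language and $\cF$ are finite.

For binary languages the theory of these classes is complete. Komj\'ath and R\"odl \cite{KR} and El-Zahar and Sauer \cite{EZS89} proved that the Henson graphs are indivisible. Sauer \cite{Sauer03} obtained the degrees of vertices from the partial order formed by the ages of the $1$-types. Dobrinen \cite{Dob20,Dob23} proved that the Henson graphs have finite big Ramsey degrees, and Zucker \cite{Zucker} extended this to all finitely constrained binary free amalgamation classes. Their exact degrees were found by Balko, Chodounsk\'y, Dobrinen, Hubi\v cka, Kone\v cn\'y, Vena, and Zucker \cite{Exact}.

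Beyond binary languages, finite and infinite degrees can occur side by side. Chodounsk\'y, Dobrinen, and Weinert \cite{CDW} showed that finite chains in the two-branching pseudotree have finite big Ramsey degrees, while Chodounsk\'y, Eskew, and Weinert \cite{CEW} showed that antichains of size two do not. One therefore wants a way to tell the two cases apart, and to find the degree in the first. For free amalgamation classes this is part of Problem~6.3.3 of \cite{Exact}.

\begin{question}\label{q.main}
What are the big Ramsey degrees in the \Fraisse\ limit of a finitely constrained free amalgamation class of arbitrary arity?
\end{question}

For vertices, the problem goes back to El-Zahar and Sauer \cite{EZS94}. Recently Hu showed that the degree of a vertex need not be finite.

\begin{thm}[Hu, \cite{Hu}]
There is a finitely constrained free amalgamation class of arity three whose \Fraisse\ limit has a one-vertex substructure of infinite big Ramsey degree.
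\end{thm}

We show that Question \ref{q.main} has no effective answer. Let $\langle W_e:e<\omega\rangle$ be the standard list of the computably enumerable sets.

\begin{thm}[Main Theorem]\label{thm.main}
There are a finite relational language $\cL$ of arity three and an algorithm which, given $e<\omega$, outputs a finite set $\cF_e$ of finite irreducible $\cL$-structures such that the \Fraisse\ limit $\bM_e$ of $\Forb(\cF_e)$ has only one type of vertex and
\[
\BRD(\one,\bM_e)=1+|W_e|.
\]
If the language is allowed to depend on $e$, then the forbidden structures can be taken to have at most four vertices.
\end{thm}

Here $1+|W_e|$ means $\infty$ when $W_e$ is infinite. It follows that indivisibility is undecidable, that finiteness of a big Ramsey degree is $\Sigma^0_2$-hard, and that the finite degrees have no computable bound (Corollary \ref{cor.undec}). If ZFC is consistent, one of the $\bM_e$ is indivisible although ZFC cannot prove that its vertices have finite degree (Corollary \ref{cor.zfc}). Passing to a Ramsey expansion changes none of this (Corollary \ref{cor.ordered}).

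Several ingredients come from earlier work. The lower bound is Sauer's argument from \cite{Sauer03}, which colors a vertex according to the ages of its types over initial segments. Hu's example already uses ternary relations to make the age of a type reflect a digraph carried by its parameters. The coding of computations by tilings goes back to Wang and B\"uchi \cite{Wang,Buchi}, and Braunfeld \cite{Braunfeld} used tilings to prove that joint embedding is undecidable. Our construction places a tiling on a product, with one factor formed by the parameters of a type and the other by its realizations. Such an encoding yields undecidability only together with an upper bound on the degree, which we prove directly. Sauer's preprint \cite{Sauer20} states a criterion for indivisibility in all arities, in terms of the ages of all $1$-types; we do not use it.

Section \ref{sec.coding} associates a free amalgamation class with a Turing machine and an input. Section \ref{sec.levels} sorts the $1$-types into levels and outlines the proof. Section \ref{sec.ramsey} proves the upper bound. Section \ref{sec.main} proves the matching lower bound and derives the Main Theorem and its corollaries.

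\section{Structures coding computations}\label{sec.coding}

Fix a deterministic Turing machine $T$ with tape squares $1,2,3,\dots$. We assume that $T$ never halts and never leaves its tape, that its alphabet contains $1$ and the blank symbol $0$, and that one of its states is designated as the \emph{signal state}. Fix also $e<\omega$. At time $1$ the head is on square $1$ in the initial state, squares $1,\dots,e+1$ hold $1$, and all other squares are blank. Let
\[
Z=Z(T,e)=\{m\ge2: T\text{ is in the signal state at time }m\}.
\]

We add a marker, the \emph{clock}, which is on square $j$ at time $j$. The \emph{content} of a square records its tape symbol, whether it carries the clock, and whether it carries the head and in which state. Let $\Gamma$ be the finite set of possible contents, and let $\Gamma_0$ consist of those with neither head nor clock. We give a fictitious square $0$ a fixed content in $\Gamma_0$. There is a function $\gamma:\Gamma^3\to\Gamma$ that computes the content of square $i$ at time $j+1$ from the contents of squares $i-1,i,i+1$ at time $j$. We choose $\gamma$ so that $\gamma(a^-,a,a^+)$ carries the clock exactly when $a^-$ does, and so that its value does not change if $a^-$ or $a^+$ lies in $\Gamma_0$ and is replaced by another member of $\Gamma_0$. Note that at time $j$, every square beyond $j$ has its content in $\Gamma_0$.

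\begin{defn}
A \emph{labeled graph} is a set with binary relations $S,D,D'$, each of whose vertices has a label in $\Lambda=\{\mathsf s,\mathsf t,0,1\}$.
\begin{enumerate}
\item An \emph{arc} is a pair $(x,x')$ such that $S(x,x')$ holds, $x$ and $x'$ have different labels, $x$ is not labeled $\mathsf t$, and $x'$ is not labeled $\mathsf s$.
\item A \emph{route} of length $m$ is a sequence $x_1,\dots,x_m$ in which consecutive terms form arcs, $x_1$ is labeled $\mathsf s$, and $x_m$ is labeled $\mathsf t$.
\item A \emph{starter} is a sequence $y_0,\dots,y_e$ of distinct vertices in which $y_0$ is labeled $\mathsf s$, the other terms are labeled $0$, $D(y_k,y_{k+1})$ holds for $k<e$, and $D'(y_k,y_l)$ holds for $l\ge k+2$.
\item A route is \emph{started} if its first term is the first term of a starter.
\end{enumerate}
For $m\ge2$, let $\Pi_m$ consist of a route on $m$ distinct vertices, with no other relations. Let $H_m$ be obtained from $\Pi_m$ by attaching a starter, with $e$ new vertices, to its first vertex.
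\end{defn}

A route in one labeled graph will serve as the tape, and a started route in another as the time axis. The starter supplies the input.

Let $\Sigma=\{-1,0,1\}^2\times\Gamma^3\times\{0,1\}$. Its members are called \emph{symbols}. Given labeled graphs $G,H$ and a map from $G\times H$ to $\Sigma$, we write its value at $(c,x)$ as
\[
\big(\rho(c,x),\ \kappa(c,x),\ \tau(c,x),\ \beta(c,x)\big).
\]
The pair $(c,x)$ is \emph{active} if $\rho(c,x)=\kappa(c,x)=0$.

\begin{defn}\label{defn.rules}
A map $G\times H\to\Sigma$ is a \emph{solution} if it obeys the following rules.
\begin{enumerate}
\item[(R1)] If $x$ is the first term of a starter, then $\rho(c,x)\ge0$. If $x$ is labeled $\mathsf t$, then $\rho(c,x)\le0$. If $(x,x')$ is an arc, then $\rho(c,x)\le\rho(c,x')$.
\item[(R2)] Suppose $\rho(c,x)=0$. If $c$ is labeled $\mathsf s$, then $\kappa(c,x)\ge0$. If $c$ is labeled $\mathsf t$, then $\kappa(c,x)\le0$. If $(c,c')$ is an arc and $\rho(c',x)=0$, then $\kappa(c,x)\le\kappa(c',x)$.
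\item[(R3)] Suppose $(c,x)$ is active and $\tau(c,x)=(a^-,a,a^+)$.
\begin{itemize}
\item If $c$ is labeled $\mathsf s$, then $a^-\in\Gamma_0$. If $c$ is labeled $\mathsf t$, then $a^+\in\Gamma_0$.
\item If $(c,c')$ is an arc and $(c',x)$ is active, then $\tau(c',x)$ begins with $a,a^+$.
\item If $(x,x')$ is an arc and $(c,x')$ is active, then the middle entry of $\tau(c,x')$ is $\gamma(a^-,a,a^+)$.
\item If $x$ is labeled $\mathsf t$ and $a$ carries the head, then its state is the signal state. If $c$ and $x$ are both labeled $\mathsf t$, then $a$ carries the clock.
\end{itemize}
\item[(R4)] Suppose $y_0,\dots,y_e$ is a starter and $(c,y_0)$ is active.
\begin{itemize}
\item The middle entry of $\tau(c,y_0)$ has tape symbol $\beta(c,y_0)$. If $c$ is labeled $\mathsf s$, this entry carries the clock and the head in the initial state. Otherwise it lies in $\Gamma_0$.
\item If $c$ is labeled $\mathsf s$, then $\beta(c,y_k)=1$ for all $k\le e$.
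\item If $(c,c')$ is an arc and $(c',y_0)$ is active, then $\beta(c',y_e)=0$ and $\beta(c',y_k)=\beta(c,y_{k+1})$ for all $k<e$.
\end{itemize}
\end{enumerate}
A \emph{window} is a pair $(I,J)$, where $I$ is a vertex or an arc of $G$, $J$ is a vertex, an arc or a starter of $H$, and $I$ and $J$ are not both arcs. Each instance of a rule concerns the values on $I\times J$ for one window.
\end{defn}

The coordinates $\rho$ and $\kappa$ allow a solution to switch off the computation everywhere except on a product of two routes.

\begin{lem}\label{lem.solutions}
Let $G$ and $H$ be labeled graphs, finite or infinite.
\begin{enumerate}
\item[(a)] If $H$ has no started route and $G_0\sse G$, then every solution on $G_0\times H$ extends to a solution on $G\times H$.
\item[(b)] If $G\times H$ has a solution, $G$ has a route of length $m$, and $H$ has a started route of length $n$, then $m=n\in Z$.
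\item[(c)] If $G$ has no route, then $G\times H$ has a solution. If $G$ has a route and all its routes have length $m$, then $G\times H$ has a solution if and only if $\Pi_m\times H$ does.
\item[(d)] If $m\in Z$, then $\Pi_m\times H_m$ has a solution.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $c\in G\setminus G_0$, put $\rho(c,x)=1$ if $x$ can be reached along zero or more arcs from the first term of a starter, and $\rho(c,x)=-1$ otherwise. Choose the other coordinates arbitrarily. No vertex labeled $\mathsf t$ can be reached, so (R1) holds. Since $\rho(c,x)$ is never $0$, no other rule applies to a window containing $c$.

(b) Let $c_1,\dots,c_m$ and $x_1,\dots,x_n$ be the routes, and let $y_0,\dots,y_e$ be a starter with $y_0=x_1$. By (R1),
\[
0\le\rho(c_i,x_1)\le\dots\le\rho(c_i,x_n)\le0
\]
for each $i$. Now (R2) gives $\kappa(c_i,x_j)=0$ in the same way, so every $(c_i,x_j)$ is active. Let $a(i,j)$ be the middle entry of $\tau(c_i,x_j)$. By (R4) and induction on $i$,
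\begin{equation}\label{eq.input}
\beta(c_i,y_k)=1\iff i+k\le e+1.
\end{equation}
Hence $a(i,1)$ is the content of square $i$ at time $1$. By (R3),
\[
a(i,j+1)=\gamma\big(a(i-1,j),a(i,j),a(i+1,j)\big)
\]
for $1\le i\le m$ and $1\le j<n$, where $a(0,j)$ and $a(m+1,j)$ stand for certain members of $\Gamma_0$. Thus $a(i,j)$ carries the clock exactly when $i=j$. As $a(m,n)$ carries the clock, $m=n$.

Up to time $m$, squares $0$ and $m+1$ have their contents in $\Gamma_0$. By induction on $j$, then, $a(i,j)$ is the content of square $i$ at time $j$. Some $a(i,m)$ therefore carries the head, and (R3) gives $m\in Z$.

(c) Suppose all routes of $G$ have length $m$. If a vertex occurs in position $i$ of one route and in position $j$ of another, splicing the two gives a route of length $i+m-j$, so $i=j$. By the same argument, an arc between two vertices that lie on routes leads from some position $i$ to position $i+1$. Given a solution on $\Pi_m\times H$, give each vertex of $G$ in position $i$ the values of the $i$-th vertex of $\Pi_m$. All rules hold for windows whose vertices in $G$ lie on routes.

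For $c$ on no route and all $x\in H$, put $\rho(c,x)=0$. Put $\kappa(c,x)=1$ if $c$ can be reached along zero or more arcs from a vertex labeled $\mathsf s$, and $\kappa(c,x)=-1$ otherwise. These pairs satisfy (R1) and are not active, so only (R2) needs checking. Such a $c$ gets $1$ if labeled $\mathsf s$ and $-1$ if labeled $\mathsf t$. Consider an arc $(c,c')$ with at least one end on no route. If $c$ cannot be reached, then $\kappa(c,x)=-1$. If $c$ can be reached, then $c'$ can be reached and lies on no route, so $\kappa(c',x)=1$. Thus (R2) holds.

When $G$ has no route, the last paragraph alone defines a solution. Finally, a solution on $G\times H$ pulls back along any route of length $m$ to a solution on $\Pi_m\times H$.

(d) Let $c_1,\dots,c_m$ and $x_1,\dots,x_m$ be the two routes, and $y_0,\dots,y_e$ the starter. Make each $(c_i,x_j)$ active, and let $\tau(c_i,x_j)$ list the contents of squares $i-1,i,i+1$ at time $j$. Define $\beta(c_i,y_k)$ by \eqref{eq.input}, put $\rho(c_i,y_k)=-1$ for $k\ge1$, and choose the remaining values arbitrarily.
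\end{proof}

We now build these rules into a \Fraisse\ class. The language $\cL_T$ has binary symbols $S,D,D'$ and $U_\lambda,V_\lambda$ for $\lambda\in\Lambda$, and a ternary symbol $R_\sigma$ for each $\sigma\in\Sigma$. It does not depend on $e$.

A \emph{cell} is a triple $(c,o,x)$ such that
\[
U_\lambda(c,o),\qquad U_\lambda(c,x),\qquad V_\mu(o,x)
\]
hold for some $\lambda,\mu\in\Lambda$. Given a vertex $o$, the vertices $c$ with $U_\lambda(c,o)$ are the \emph{columns} of $o$, labeled $\lambda$, and the vertices $x$ with $V_\mu(o,x)$ are its \emph{rows}, labeled $\mu$. Under (K1) below, the columns and the rows form two disjoint labeled graphs. A \emph{frame} is a set $\{o\}\cup I\cup J$, where $(I,J)$ is a window for these two graphs and $(c,o,x)$ is a cell for all $c\in I$ and $x\in J$.

\begin{defn}
Let $\cK=\cK(T,e)$ be the class of finite $\cL_T$-structures satisfying the following.
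\begin{enumerate}
\item[(K1)] Relations hold only on tuples with distinct entries. Any two vertices are joined by at most one binary relation, in at most one direction.
\item[(K2)] Each cell satisfies exactly one $R_\sigma$, and $\sigma$ is called its symbol. No other triple satisfies any $R_\sigma$.
\item[(K3)] In each frame $\{o\}\cup I\cup J$, the symbols of the cells $(c,o,x)$ obey all instances of (R1)--(R4) that concern the window $(I,J)$.
\end{enumerate}
\end{defn}

Any two vertices of a frame are joined by a binary relation, and a frame has at most $e+4$ vertices. So each failure of (K1)--(K3) is witnessed by an irreducible substructure with at most $e+4$ vertices. Thus $\cK=\Forb(\cF(T,e))$, where $\cF(T,e)$ lists the irreducible structures with at most $e+4$ vertices that are not in $\cK$. This finite set is computable from $T$ and $e$.

Let $\bM=\bM(T,e)$ be the \Fraisse\ limit of $\cK$, with universe $M$. By (K1) it has only one type of vertex. We will use its extension property in the following form: if all finite substructures of a countable structure $\mathbf N$ are in $\cK$, then every embedding of a finite substructure of $\mathbf N$ into $\bM$ extends to $\mathbf N$.

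The labels were chosen so that a frame can be divided between parameters and several realizations of one type in only one way.

\begin{lem}\label{lem.module}
Let $X$ be a proper subset of a frame $\{o\}\cup I\cup J$, with $|X|\ge2$. Suppose each vertex of the frame outside $X$ is joined to all members of $X$ by the same binary relation, in the same direction. Then $X=\{o\}\cup J$.
\end{lem}

\begin{proof}
Say that a vertex \emph{separates} two others if it is joined to them in different ways. A vertex of the frame that separates two members of $X$ must belong to $X$.

Suppose $X$ contains a column $c$. The vertex $o$ separates $c$ from every row. It also separates $c$ from the other column, if there is one, since the ends of an arc have different labels. So $o\in X$. Every remaining vertex of the frame separates $c$ from $o$, so $X$ is the whole frame, a contradiction.

Thus $X\sse\{o\}\cup J$. If $o\in X$, then $X$ also contains a row $x$. Every other row separates $o$ from $x$, so $X=\{o\}\cup J$. If $o\notin X$, then all members of $X$ have the same label. So $J$ is a starter and $X\sse\{y_1,\dots,y_e\}$. Let $k$ be least with $y_k\in X$. Then $y_{k-1}$ separates $y_k$ from every other member of $X$, a contradiction.
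\end{proof}

\section{Levels and outline of the proof of the Main Theorem}\label{sec.levels}

\subsection{Levels}

A \emph{type} over a finite set $C\sse M$ means the quantifier-free type over $C$ of a vertex outside $C$. There are finitely many types over $C$. The set $p(\bM)$ of realizations of a type $p$ is an orbit of the pointwise stabilizer of $C$. We write $q\supseteq p$ when $q$ is a type over a superset of $C$ that extends $p$.

For a type $p$ over $C$, let $G(p)$ be the labeled graph of those columns of a realization of $p$ that lie in $C$. It depends only on $p$, and it is an induced subgraph of $G(q)$ whenever $q\supseteq p$. For $o\in X\sse M$, let $H_o(X)$ be the labeled graph of those rows of $o$ that lie in $X$.

\begin{defn}
The \emph{level} of a type $p$ is
\begin{itemize}
\item $\top$, if $G(p)$ has no route;
\item $m$, if $m\in Z$, $G(p)$ has a route, and all its routes have length $m$;
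\item $\bot$, in all other cases.
\end{itemize}
\end{defn}

When a type is extended, its level can change only from $\top$ to some $m\in Z$, or to $\bot$.

\begin{observation}\label{obs.levels}
Let $o\in X\sse p(\bM)$. Then the symbols of the cells $(c,o,x)$ form a solution on $G(p)\times H_o(X)$. If $p$ has level $m\in Z$, then $\Pi_m\times H_o(X)$ has a solution. If $p$ has level $\bot$, then $H_o(X)$ has no started route.
\end{observation}

\begin{proof}
For $c\in G(p)$ and $x\in H_o(X)$, the triple $(c,o,x)$ is a cell, because $o$ and $x$ have the same type over $c$. Now apply (K3) and Lemma \ref{lem.solutions}(b),(c).
\end{proof}

\begin{defn}
Write $q\sqsupseteq p$ if $q\supseteq p$ and no arc of $G(q)$, in either direction, joins $G(p)$ to $G(q)\setminus G(p)$.
\end{defn}

The relation $\sqsupseteq$ is reflexive and transitive.

\begin{observation}\label{obs.addroute}
For each type $p$ and each $m\ge2$, there is a type $q\sqsupseteq p$ with $G(q)\setminus G(p)\cong\Pi_m$.
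\end{observation}

\begin{proof}
Let $x$ realize $p$ over $C$. Form a structure on $\Pi_m\cup\{x\}$ by putting $U_\lambda(c,x)$ for each $c$ labeled $\lambda$. It has no cells, so it is in $\cK$. Amalgamate it freely with $C\cup\{x\}$ over $x$, and embed the result into $\bM$ over $C\cup\{x\}$.
\end{proof}

\subsection{Outline of proof of Main Theorem}

The Main Theorem will follow from the next statement by choosing the machine.

\begin{thm}\label{thm.exact}
If $Z(T,e)\ne\emptyset$, then $\BRD(\one,\bM(T,e))=|Z(T,e)|$.
\end{thm}

Its proof has three parts.
\begin{enumerate}
\item[I.] Under suitable conditions, a set of realizations of one type can be moved into an extension of that type without disturbing the rest of a copy of $\bM$ (Lemma \ref{lem.amalg}).
\item[II.] Given a coloring, one can choose a single color for each $m\in Z$ and build a copy of $\bM$ from these colors (Lemma \ref{lem.pigeon} and Theorem \ref{thm.upper}).
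\item[III.] In every copy of $\bM$ and for every $m\in Z$, some vertex has level $m$ over an initial segment of $\bM$ (Theorem \ref{thm.lower}).
\end{enumerate}

The difficulty in II is that new parameters can restrict the symbols allowed on old cells without changing the level. So a set of vertices cannot be moved into an arbitrary extension of the right level. This is why we work with $\sqsupseteq$.

\section{An amalgamation lemma and a Ramsey theorem for vertices}\label{sec.ramsey}

\subsection{An Amalgamation Lemma}

\begin{lem}[Amalgamation]\label{lem.amalg}
Let $p\sse q$ be types over $C\sse C'$. Let $Y\sse M\setminus C$ and $X\sse Y\cap p(\bM)$. Assume one of the following.
\begin{enumerate}
\item[(i)] For each $o\in X$, the graph $H_o(X)$ has no started route.
\item[(ii)] $q\sqsupseteq p$, and $(G(q)\setminus G(p))\times H_o(X)$ has a solution for each $o\in X$.
\end{enumerate}
Then there is an embedding $g$ of the substructure on $C\cup Y$ into $\bM$ such that $g$ fixes $C$ pointwise, $g[Y]\cap C'=\emptyset$, $g[X]\sse q(\bM)$, and no relation on $C'\cup g[Y]$ has a tuple meeting both $C'\setminus C$ and $g[Y\setminus X]$.
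\end{lem}

\begin{proof}
For $o\in X$, the solution on $G(p)\times H_o(X)$ from Observation \ref{obs.levels} extends to a solution $\sigma_o$ on $G(q)\times H_o(X)$. In case (i) this is Lemma \ref{lem.solutions}(a). In case (ii) take the union of the two solutions; no window meets both parts of $G(q)$.

Define a structure $\mathbf N$ on the disjoint union of $C'$ and $Y$ as follows. Keep the given structures on $C'$ and on $C\cup Y$. Give each $x\in X$ the type $q$ over $C'$. For $o\in X$, $x\in H_o(X)$ and $c\in G(q)\setminus G(p)$, give the cell $(c,o,x)$ the symbol $\sigma_o(c,x)$. Add no other tuples.

Clearly (K1) holds, and ternary relations hold only on cells. Every cell spans a frame, so it remains to check (K2) and (K3) on an arbitrary frame $F$ of $\mathbf N$. There is nothing to prove if $F\sse C\cup Y$. Otherwise $F$ has a vertex in $C'\setminus C$. This vertex is joined to all others in $F$, so $F\cap Y\sse X$.

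If $|F\cap X|\le1$, then $F$ embeds into $\bM$, since $q$ is realized in $\bM$. If $|F\cap X|\ge2$, then Lemma \ref{lem.module} applies to $F\cap X$, whose members all realize $q$. So $F=\{o\}\cup I\cup J$ with $o\in X$, $J\sse H_o(X)$ and $I\sse G(q)$. Each cell $(c,o,x)$ of this frame has the unique symbol $\sigma_o(c,x)$, and these symbols obey the rules.

Hence all finite substructures of $\mathbf N$ are in $\cK$. Embed $\mathbf N$ into $\bM$ over $C'$, and let $g$ be the restriction to $C\cup Y$.
\end{proof}

Taking $C=\emptyset$ and $X=Y$ in case (ii), we obtain the following.

\begin{cor}\label{cor.embed}
Let $q$ be a type and $X\sse M$. If $G(q)\times H_o(X)$ has a solution for each $o\in X$, then $X$ embeds into $q(\bM)$. In particular, $\bM$ embeds into $q(\bM)$ when $q$ has level $\top$.
\end{cor}

\subsection{A pigeonhole principle for types}

Fix a coloring $\chi$ of $M$ with finitely many colors.

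\begin{defn}
A type $q$ is \emph{$\eps$-solid} if every type $q'\supseteq q$ has a realization of color $\eps$. Let $\Av(p)$, the set of colors \emph{available} at $p$, consist of those $\eps$ for which $p$ has an $\eps$-solid extension.
\end{defn}

If $q\supseteq p$, then $\Av(q)\sse\Av(p)$. Also $\Av(p)\ne\emptyset$. Indeed, if $q\supseteq p$ is chosen with $\chi[q(\bM)]$ minimal, then $q$ is $\eps$-solid for each $\eps\in\chi[q(\bM)]$.

\begin{lem}\label{lem.pigeon}
Suppose $Z$ is finite. There are a type $p_0$ of level $\top$ and colors $\eps_m$, $m\in Z$, such that the following holds for each $m\in Z$.
\begin{enumerate}
\item[$(*)_m$] Every $p\sqsupseteq p_0$ of level $\top$ has an extension $p'\sqsupseteq p$ of level $m$ such that $\eps_m\in\Av(q)$ whenever $q\supseteq p'$ has level $m$ and $q\sqsupseteq p_0$.
\end{enumerate}
\end{lem}

\begin{proof}
By transitivity, $(*)_m$ remains true when $p_0$ is replaced by any $p_1\sqsupseteq p_0$ of level $\top$. So we may start from the type over $\emptyset$ and treat the members of $Z$ one at a time. It suffices, given $m\in Z$ and a type $p_*$ of level $\top$, to find $p_0\sqsupseteq p_*$ of level $\top$ and $\eps_m$ satisfying $(*)_m$.

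Call a set $E$ of colors \emph{avoidable} if every $p\sqsupseteq p_*$ of level $\top$ has an extension $p'\sqsupseteq p$ of level $m$ with $\Av(p')\cap E=\emptyset$. The empty set is avoidable by Observation \ref{obs.addroute}, and the set of all colors is not. Let $E$ be a maximal avoidable set, and let $\eps_m$ be a color outside $E$. Since $E\cup\{\eps_m\}$ is not avoidable, there is a $p_0\sqsupseteq p_*$ of level $\top$ such that
\begin{equation}\label{eq.meets}
\Av(q)\cap(E\cup\{\eps_m\})\ne\emptyset\quad\text{for every $q\sqsupseteq p_0$ of level $m$.}
\end{equation}

Given $p\sqsupseteq p_0$ of level $\top$, choose $p'\sqsupseteq p$ of level $m$ with $\Av(p')\cap E=\emptyset$. If $q$ is as in $(*)_m$, then $\Av(q)\sse\Av(p')$ is disjoint from $E$. So $\eps_m\in\Av(q)$ by \eqref{eq.meets}.
\end{proof}

\subsection{A Ramsey theorem for vertices}

\begin{thm}\label{thm.upper}
If $Z$ is finite and non-empty, then $\BRD(\one,\bM)\le|Z|$.
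\end{thm}

\begin{proof}
Given $\chi$, take $p_0$ and the colors $\eps_m$ from Lemma \ref{lem.pigeon}. We build a copy of $\bM$ all of whose vertices have colors in $\{\eps_m:m\in Z\}$.

Call a type $q\supseteq p_0$ \emph{safe} if one of the following holds.
\begin{enumerate}
\item[(S1)] $q$ is $\eps_m$-solid for some $m\in Z$.
\item[(S2)] $q\sqsupseteq p_0$, and $q$ has level $\top$.
\item[(S3)] $q\sqsupseteq p_0$, $q$ has some level $m\in Z$, and $\eps_m\in\Av(q')$ whenever $q'\supseteq q$ has level $m$ and $q'\sqsupseteq p_0$.
\end{enumerate}
We need three facts about safe types.
\begin{enumerate}
\item[(A)] If $p$ satisfies (S2) and $m\in Z$, then some $p'\sqsupseteq p$ of level $m$ satisfies (S3).
\item[(B)] Every safe type has an extension satisfying (S1).
\item[(C)] Let $q$ be safe and $q'\supseteq q$. If $q$ satisfies (S1), then so does $q'$. If $q'\sqsupseteq p_0$ and $q'$ has the same level as $q$, then $q'$ is safe. In particular, $q'$ is safe if $G(q')=G(q)$.
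\end{enumerate}
Fact (A) restates $(*)_m$. Fact (B) follows from (A) and $Z\ne\emptyset$, by taking $q'=q$ in (S3). Fact (C) is immediate from the definitions.

Enumerate $M$ as $\langle v_i:i<\omega\rangle$. At stage $k$ we will have an embedding $f_k:\bM\to\bM$ and a finite set $C_k\sse M$ such that
\begin{enumerate}
\item for $i<k$, the vertex $f_k(v_i)$ lies in $C_k$ and has one of the colors $\eps_m$;
\item for $i\ge k$, the vertex $f_k(v_i)$ lies outside $C_k$ and has a safe type over $C_k$.
\end{enumerate}
Moreover, $f_{k+1}$ will agree with $f_k$ on $\{v_i:i<k\}$. The map $v_i\mapsto f_{i+1}(v_i)$ is then the required embedding.

\underline{Base Case}. Let $C_0$ be the parameter set of $p_0$. By Corollary \ref{cor.embed}, there is an embedding $f_0$ of $\bM$ into $p_0(\bM)$.

\underline{Induction Step}. Let $Y=\{f_k(v_i):i\ge k\}$, $b=f_k(v_k)$ and $X_0=\{b\}$. Partition $Y\setminus\{b\}$ into pieces $X_1,\dots,X_n$ according to the type over $C_k\cup\{b\}$. For $j\ge1$, let $q_j^+$ be the type of the members of $X_j$ over $C_k\cup\{b\}$, and let $q_j$ be its restriction to $C_k$.

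We treat $X_0,\dots,X_n$ in turn, keeping a current parameter set $C$ which starts as $C_k$. To \emph{move} $X_j$ into a type $q$ over $C'\supseteq C$ means to apply Lemma \ref{lem.amalg} with $X=X_j$, to replace $C$ by $C'$, and to replace each member of $Y$ by its image under $g$. We keep the same names for the images. A move preserves the structure on $C_k\cup Y$, and the new parameters are unrelated to the other pieces. So each of the other pieces still realizes a single type over $C$, with the same graph as before, and this type is still safe by (C).

When we reach $X_j$, let $p$ be its current type over $C$. There are three cases.

\underline{Case 1}. $j=0$, or $q_j^+$ has level $\bot$. Then no $H_o(X_j)$ has a started route, trivially for $j=0$ and by Observation \ref{obs.levels} otherwise. By (B) and Lemma \ref{lem.amalg}(i), we can move $X_j$ into an extension of $p$ satisfying (S1).

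\underline{Case 2}. Case 1 fails, and either $q_j$ satisfies (S1) or $q_j^+$ has the same level as $q_j$. We do nothing.

\underline{Case 3}. Otherwise, $q_j$ satisfies (S2) and $q_j^+$ has some level $m\in Z$. Since $G(p)=G(q_j)$, the type $p$ also satisfies (S2). Choose $p'\sqsupseteq p$ of level $m$ as in (A). The graph $G(p')\setminus G(p)$ has a route, and all its routes have length $m$. For each $o\in X_j$, Observation \ref{obs.levels} applied to $q_j^+$ gives a solution on $\Pi_m\times H_o(X_j)$. So Lemma \ref{lem.solutions}(c) and Lemma \ref{lem.amalg}(ii) allow us to move $X_j$ into $p'$.

After all pieces have been treated, the type of $b$ over $C$ is $\eps_m$-solid for some $m$, so it has a realization of color $\eps_m$. Apply to $Y$ an automorphism of $\bM$ that fixes $C$ pointwise and takes $b$ to this realization. This changes no type over $C$. Let $f_{k+1}$ be the resulting embedding, and let $C_{k+1}=C\cup\{b\}$. Then (1) holds.

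To check (2), let $y\in X_j$ with $j\ge1$. Let $q$ and $q^+$ be the types of $y$ over $C$ and over $C_{k+1}$. We know that $q$ is safe. If $q$ satisfies (S1), then so does $q^+$.

Suppose it does not. Then $q\sqsupseteq p_0$. Since $b$ realizes $p_0$, each vertex of $G(p_0)$ is joined to $b$ by some $U_\lambda$, and hence not by $S$. Therefore $q^+\sqsupseteq p_0$. By (C), it remains to see that $q^+$ and $q$ have the same level.

The piece $X_j$ fell under Case 2 or Case 3. In Case 2, the type $q_j$ does not satisfy (S1), as $q$ does not. So $q_j$ and $q_j^+$ have the same level, while $G(q)=G(q_j)$ and $G(q^+)=G(q_j^+)$. In Case 3, $G(q)=G(p')$ and $G(q^+)$ is the union of $G(q_j^+)$ and $G(p')\setminus G(p)$. No arc joins these two parts, because $p'\sqsupseteq p$ and the parameters added in moving $X_j$ are unrelated to $b$. Each part has a route, and all routes in either part have length $m$. So $q$ and $q^+$ both have level $m$. This completes the induction.
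\end{proof}

\section{Proof of Main Theorem}\label{sec.main}

\subsection{Proof of the Main Theorem}

For the lower bound we use a theorem of Erd\H os and Hajnal \cite{EH}: for all $k\ge2$ and $r\ge1$, there is a finite $k$-uniform hypergraph with no cycles of length two or three in which every $r$-coloring of the vertices has a monochromatic edge.

\begin{thm}\label{thm.lower}
$\BRD(\one,\bM)\ge|Z|$.
\end{thm}

\begin{proof}
Enumerate $M$ as $\langle v_i:i<\omega\rangle$, and let $B_i=\{v_j:j<i\}$. Say that a vertex $x$ \emph{passes through} $m\in Z$ if, for some $i$ with $x\notin B_i$, its type over $B_i$ has level $m$. The graphs of these types increase with $i$, so a vertex passes through at most one $m$.

We show that every copy of $\bM$ contains, for each $m\in Z$, a vertex passing through $m$. This suffices. Given a finite non-empty $Z'\sse Z$, color each vertex by the member of $Z'$ it passes through, or by $\min Z'$ if there is none. Every copy of $\bM$ then takes all $|Z'|$ colors.

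Fix an embedding $\eta:\bM\to\bM$ and $m\in Z$. By Observation \ref{obs.addroute}, there is a type $p$, over some set $C$, with $G(p)\cong\Pi_m$. Choose $i$ with $\eta[C]\sse B_i$, and let $r$ be the sum of $i$ and the number of types over $B_i$.

Let $\mathbf A$ consist of a vertex $o$ whose rows form a copy of $H_m$, with no further vertices or relations. Take an Erd\H os--Hajnal hypergraph for $|A|$ and $r$, and place a copy of $\mathbf A$ on each edge. The resulting structure $\mathbf F$ satisfies (K1) and has no cells, so we may regard it as a substructure of $\bM$. As there are no cycles of length two or three, each $H_o(F)$ is a disjoint union of zero or more copies of $H_m$, with no relations between them. By Lemma \ref{lem.solutions}(d), $\Pi_m\times H_o(F)$ has a solution. By Corollary \ref{cor.embed}, we may assume that $F\sse p(\bM)$.

Color each vertex of $\eta[F]$ by its type over $B_i$, giving each member of $B_i$ a color of its own. A monochromatic edge yields a copy $X\sse\eta[M]$ of $\mathbf A$ whose vertices all realize one type $q$ over $B_i$. The graph $G(q)$ contains $\eta[G(p)]$, so it has a route. For some $o\in X$ we have $H_o(X)\cong H_m$, and $G(q)\times H_o(X)$ has a solution by Observation \ref{obs.levels}. By Lemma \ref{lem.solutions}(b), all routes of $G(q)$ have length $m$. So $q$ has level $m$, and the vertices of $X$ pass through $m$.
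\end{proof}

Theorems \ref{thm.upper} and \ref{thm.lower} together prove Theorem \ref{thm.exact}.

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $T$ be a machine which, on input $1^{e+1}$, enters the signal state once at some time $m\ge2$ and then enumerates $W_e$ without repetitions. It spends one step in the signal state for each element found, and never enters that state otherwise. Then $|Z(T,e)|=1+|W_e|$. Put $\cL=\cL_T$ and $\cF_e=\cF(T,e)$, and apply Theorem \ref{thm.exact}.

For the last sentence, compute from $e$ a machine $T_e$ which ignores its input and signals $1+|W_e|$ times in the same way. The members of $\cF(T_e,0)$ have at most four vertices.
\end{proof}

\subsection{Undecidability}

We use the standard facts that $\{e:W_e=\emptyset\}$ is $\Pi^0_1$-complete and that $\{e:W_e\text{ is finite}\}$ is $\Sigma^0_2$-complete \cite{Soare}. In the next corollary, $\cF$ ranges over the finite sets of finite irreducible $\cL$-structures for which $\Forb(\cF)$ has exactly one type of vertex, and $\bM_\cF$ is the \Fraisse\ limit.

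\begin{cor}\label{cor.undec}
\begin{enumerate}
\item The problem of whether $\bM_\cF$ is indivisible is $\Pi^0_1$-hard. It is undecidable even under the promise that $\BRD(\one,\bM_\cF)\in\{1,\infty\}$.
\item The problem of whether $\BRD(\one,\bM_\cF)<\infty$ is $\Sigma^0_2$-hard. In particular, it is undecidable relative to the halting problem.
\item There is no computable function $h$ such that $\BRD(\one,\bM_\cF)\le h(\cF)$ whenever this degree is finite.
\end{enumerate}
The same holds for forbidden structures with at most four vertices, if the language, of arity three, is part of the input.
\end{cor}

\begin{proof}
The hardness statements follow at once from Theorem \ref{thm.main}. For the promise in (1), compute from a program an index $e$ such that $W_e=\omega$ if the program halts and $W_e=\emptyset$ otherwise. If $h$ were as in (3), then $W_e$ would be infinite exactly when $|W_e|\ge h(\cF_e)$. That is a $\Sigma^0_1$ condition, whereas $\{e:W_e\text{ is infinite}\}$ is $\Pi^0_2$-complete.
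\end{proof}

\begin{cor}\label{cor.zfc}
Let $\mathsf T$ be a consistent, computably axiomatized extension of {\rm ZFC}. There is an $e$ such that $\bM_e$ is indivisible, but $\mathsf T$ does not prove that $\BRD(\one,\bM_e)<\infty$.
\end{cor}

\begin{proof}
Let $e$ be the index of a program that searches for a contradiction in $\mathsf T$ and, on finding one, enumerates all of $\omega$. Then $W_e=\emptyset$. By Theorem \ref{thm.main}, ZFC proves that finiteness of $\BRD(\one,\bM_e)$ implies the consistency of $\mathsf T$. Now apply G\"odel's second incompleteness theorem.
\end{proof}

Let $\bM_e^<$ be the \Fraisse\ limit of the class of all linearly ordered members of $\Forb(\cF_e)$. This class is defined by finitely many forbidden substructures, and it has the Ramsey property by the Ne\v set\v ril--R\"odl Theorem \cite{NR}.

\begin{cor}\label{cor.ordered}
$\BRD(\one,\bM_e^<)=1+|W_e|$. Hence the conclusions of Corollary \ref{cor.undec} also hold for \Fraisse\ limits of finitely bounded Ramsey classes in the language $\cL\cup\{<\}$.
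\end{cor}

\begin{proof}
Repeat the proof of Theorem \ref{thm.exact}, with types now including the order. The graphs $G(p)$ and $H_o(X)$ ignore the order, and ``related'' refers to $\cL$ only. In Observation \ref{obs.addroute} and Theorem \ref{thm.lower}, order the auxiliary finite structures by any linear order extending the one already given.

In Lemma \ref{lem.amalg} we must also order $\mathbf N$. Inside each interval determined by $C$, choose one interval determined by $C'$; inside the interval of $p$, choose that of $q$. Put the members of $Y$ from each old interval into the chosen subinterval, keeping their order. Then the members of $X$ realize $q$. Members of $Y\setminus X$ with equal types over $C$ have equal types over $C'$, and the graphs of these types are unchanged. This is all that the proof of Theorem \ref{thm.upper} requires.
\end{proof}

\subsection{Further directions}

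Our results concern the degree of one prescribed substructure. They make no claim about deciding whether \emph{all} finite substructures have finite big Ramsey degree, and we have not determined the degrees of the larger substructures of $\bM_e$ when $W_e$ is finite. Corollary \ref{cor.undec} gives only lower bounds on complexity, and it would be interesting to know whether they are sharp. Finally, Lemma \ref{lem.module} depends on having several binary relations. We do not know whether the Main Theorem holds for $3$-uniform hypergraphs.

\begin{thebibliography}{99}

\bibitem{Exact} M.~Balko, D.~Chodounsk\'y, N.~Dobrinen, J.~Hubi\v cka, M.~Kone\v cn\'y, L.~Vena, and A.~Zucker, \emph{Exact big Ramsey degrees for finitely constrained binary free amalgamation classes}, J. Eur. Math. Soc. \textbf{28} (2026), 2101--2150.

\bibitem{Braunfeld} S.~Braunfeld, \emph{The undecidability of joint embedding and joint homomorphism for hereditary graph classes}, Discrete Math. Theor. Comput. Sci. \textbf{21} (2019), no.~2.

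\bibitem{Buchi} J.~R.~B\"uchi, \emph{Turing-machines and the Entscheidungsproblem}, Math. Ann. \textbf{148} (1962), 201--213.

\bibitem{CDW} D.~Chodounsk\'y, N.~Dobrinen, and T.~Weinert, \emph{Big Ramsey degrees and the two-branching pseudotree}, arXiv:2503.22626.

\bibitem{CEW} D.~Chodounsk\'y, M.~Eskew, and T.~Weinert, \emph{Colors of the pseudotree}, arXiv:2503.18727.

\bibitem{Dob20} N.~Dobrinen, \emph{The Ramsey theory of the universal homogeneous triangle-free graph}, J. Math. Log. \textbf{20} (2020), no.~2.

\bibitem{Dob23} N.~Dobrinen, \emph{The Ramsey theory of Henson graphs}, J. Math. Log. \textbf{23} (2023), no.~1.

\bibitem{EZS89} M.~El-Zahar and N.~Sauer, \emph{The indivisibility of the homogeneous $K_n$-free graphs}, J. Combin. Theory Ser. B \textbf{47} (1989), 162--170.

\bibitem{EZS94} M.~El-Zahar and N.~Sauer, \emph{On the divisibility of homogeneous hypergraphs}, Combinatorica \textbf{14} (1994), 159--165.

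\bibitem{EH} P.~Erd\H os and A.~Hajnal, \emph{On chromatic number of graphs and set-systems}, Acta Math. Acad. Sci. Hungar. \textbf{17} (1966), 61--99.

\bibitem{Hu} Y.~Hu, \emph{Big Ramsey degrees and structures in relational languages}, arXiv:2610.25715.

\bibitem{KPT} A.~S.~Kechris, V.~G.~Pestov, and S.~Todorcevic, \emph{\Fraisse\ limits, Ramsey theory, and topological dynamics of automorphism groups}, Geom. Funct. Anal. \textbf{15} (2005), 106--189.

\bibitem{KR} P.~Komj\'ath and V.~R\"odl, \emph{Coloring of universal graphs}, Graphs Combin. \textbf{2} (1986), 55--60.

\bibitem{NR} J.~Ne\v set\v ril and V.~R\"odl, \emph{Partitions of finite relational and set systems}, J. Combin. Theory Ser. A \textbf{22} (1977), 289--312.

\bibitem{Sauer03} N.~Sauer, \emph{Canonical vertex partitions}, Combin. Probab. Comput. \textbf{12} (2003), 671--704.

\bibitem{Sauer20} N.~Sauer, \emph{Colouring homogeneous structures}, arXiv:2008.02375.

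\bibitem{Soare} R.~I.~Soare, \emph{Recursively enumerable sets and degrees}, Springer, 1987.

\bibitem{Wang} H.~Wang, \emph{Proving theorems by pattern recognition II}, Bell System Tech. J. \textbf{40} (1961), 1--41.

\bibitem{Zucker} A.~Zucker, \emph{On big Ramsey degrees for binary free amalgamation classes}, Adv. Math. \textbf{408} (2022), 108585.

\end{thebibliography}

\end{document}
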